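\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\claim}[2]{\begin{quote}(#1) {\em #2}\end{quote}}

\title{The degree of the invariants which determine\\
a generic multi-particle density matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generic density matrix of $n\geq3$ qubits is determined, up to local unitary
transformations, by its polynomial invariants of degree at most four, and not
by those of degree at most three. For $n$ particles of dimension $d$, with $n$
sufficiently large, we show that the least sufficient degree is exactly the
least $k\geq4$ for which $(k-1)\,(k-1)!\geq d^2$. The number of invariants used
need exceed the number of non-local parameters only by one. Genericity is
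essential: to separate all orbits of $n$ qubits requires degree at least
$n^{(1/2+o(1))n}$.
\end{abstract}

This paper asks how high the degree of the polynomial invariants of an
$n$-particle density matrix must be if they are to fix its non-local
properties. The starting point is the work of Linden, Popescu and Sudbery
\cite{LPS} on the orbits of density matrices under local unitary
transformations. For $n\geq2$ particles of dimensions $d_1,\dots,d_n$ they found
\begin{equation}
N=\prod_r d_r^2-\sum_r d_r^2+n-1
\end{equation}
non-local parameters, and for qubits they gave finitely many polynomial
invariants which separate generic orbits. For three qubits their list has 75
members, of degree up to 16, and for $n$ qubits the degree rises to $5n+1$. The
degree has a physical meaning. The invariants of degree at most $k$ carry the
same information as the average of $\rho^{\otimes k}$ over local unitaries,
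which is what can be learned from $k$ copies at a time when the local reference
frames are unknown.

We shall find the least possible degree. Say that a family of invariants
{\em separates generic orbits} if there is a non-zero polynomial $\Delta$ such
that each density matrix $\rho$ with $\Delta(\rho)\neq0$ is locally equivalent
to every density matrix, generic or not, on which the family takes the same
values. Put
\begin{equation}
\kappa(d)=\min\{k\geq4:\ (k-1)\,(k-1)!\geq d^2\}.
\end{equation}
This is 4 for $d\leq4$, it is 5 for $5\leq d\leq9$ and 6 for $10\leq d\leq24$,
and it grows like $2\log d/\log\log d$. We prove the following.
\claim{I}{For $n\geq3$ particles of dimension $d\geq2$, the invariants of degree
less than $\kappa(d)$ do not separate generic orbits.}
\claim{II}{For $n\geq3$ qubits, the invariants of degree at most four separate
generic orbits.}
\claim{III}{For each $d\geq2$ there is an $n_0(d)$ such that, if $n\geq n_0(d)$
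and $2\leq d_r\leq d$ for all $r$, the invariants of degree at most $\kappa(d)$
separate generic orbits.}
In (II) and (III), $N+1$ invariants of the stated degree suffice, and they
generate the field of all rational invariants. Three qubits, for example, need
only 55 invariants of degree at most four. We also show that nothing similar
holds for all orbits.

Among later work on this problem, Makhlin \cite{Makhlin} separated all orbits
of two qubits, and Turner and Morton \cite{TM} gave a complete set of invariants
for any system, with a degree bound of the form $n^{O(n)}$ for qubits. Generic
multi-qubit states were treated again in \cite{Jing}, and generic qubit-qudit
states in \cite{XZ}. The closest result is that of Candelori, Chernyak and Klein
\cite{CCK}. They proved that the field of invariants of $n$ qubits is purely
transcendental and exhibited a transcendence basis, whose degrees reach $4n+1$.
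We know of no earlier bound which is independent of $n$. The least separating
degree has been studied for other group actions in \cite{BBKNPW,BD}.

The lower bound (I) is a count of parameters. For the upper bounds we recover
the correlations of many particles from those of fewer by solving linear
equations, whose coefficients are covariants. This use of covariants is familiar
from \cite{LPS,CCK,BBKNPW,BD}. Two things have to be added to it: a proof that
covariants of bounded degree give enough equations, and a way of starting the
induction without raising the degree.

We begin with notation. Let $E_r$ be the space of complex $d_r\times d_r$
matrices and $A_r$ its traceless subspace, of dimension $e_r=d_r^2-1$, with the
bilinear form $(x,y)=\tr xy$. For a set $S$ of particles let
$V_S=\bigotimes_{r\in S}A_r$, with the product form. Inserting identity matrices
on the other particles, we write
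\begin{equation}
\rho=\frac{1}{d_1\cdots d_n}\,1+\sum_{S\neq\emptyset}\rho_S,
\qquad \rho_S\in V_S .
\end{equation}
We call the $\rho_S$ the {\em components} of $\rho$. The {\em restriction} of
$\rho$ to $S$ is the list of the $\rho_T$ with $T\subseteq S$, which is
equivalent to the reduced density matrix. The {\em proper} components for $S$
are those with $T\subsetneq S$, and we denote their list by $\rho_{<S}$.

Allowing complex components extends the action of $K=\prod_rPU(d_r)$ to
$G=\prod_rPGL(d_r)$, which has the same polynomial invariants. As for any
compact group, the ring of invariants is finitely generated and separates the
$K$-orbits of hermitian matrices. The invariants of each degree are spanned by
ones which are real on hermitian matrices.

The restriction of a generic $\rho$ to two particles $r,q$ has trivial
stabiliser in $PGL(d_r)\times PGL(d_q)$. Indeed $\rho_r$ and $\rho_q$ have
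simple spectra, so a stabilising element is diagonal in their product
eigenbasis. Generically all entries of $\rho_{rq}$ in that basis are non-zero,
and so the element is scalar.

We now count invariants, for particles of a common dimension $d$, dropping the
label $r$. Let $b_k$ be the dimension of the space of invariant tensors in
$E^{\otimes k}$. By Schur--Weyl duality, $b_k$ is the sum of the squared
dimensions of the irreducible representations of the symmetric group on $k$
letters whose diagrams have at most $d$ rows. Since $E=\C1\oplus A$, the space
$M$ of invariant tensors in $A\otimes E^{\otimes j}$, where $j=k-1$, has
dimension
\begin{equation}
m_k=b_k-b_{k-1},
\end{equation}
and $m_k$ is non-decreasing in $k$. We have $(m_3,m_4)=(3,9)$ for $d=2$ and
$(m_3,m_4)=(4,17)$ for $d=3$. For $d\geq4$ we have $m_k=(k-1)\,(k-1)!$ when
$2\leq k\leq d$, and $m_d\geq d^2$. In every case, therefore,
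\begin{equation}\label{threshold}
m_k>e=d^2-1\quad\Longleftrightarrow\quad k\geq\kappa(d).
\end{equation}
The space $M$ contains vectors $\psi_1,\dots,\psi_j$, orthonormal in the
Hilbert--Schmidt inner product, where $\psi_i$ pairs the first factor with the
traceless part of the $i$th copy of $E$ and has the identity in the other
copies.

Take $k=\kappa(d)-1\geq3$, and let $Q$ be the $n$-particle component of $\rho$.
Using $\tr\rho=1$, any invariant of degree at most $k$ can be written as
$F(\rho,\dots,\rho)$, with $F$ a symmetric invariant $k$-linear form on
$E^{\otimes n}$. Restricting the first argument of $F$ to $A^{\otimes n}$ gives
an element of $M^{\otimes n}$ which is symmetric in the other $j$ arguments. If
this element vanishes, the invariant does not depend on $Q$. The symmetric
elements form a proper subspace of $M^{\otimes n}$, since $\psi_1^{\otimes n}$
is not symmetric, and $m_k^n\leq e^n$ by (\ref{threshold}). Hence there are real
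invariants $f_1,\dots,f_b$ with $b<e^n$ which, together with the components
other than $Q$, determine all invariants of degree at most $k$.

But $Q$ has $e^n$ real parameters. By the constant rank theorem there is thus a
curve through each density matrix in a dense open set, along which only $Q$
varies and all these invariants are constant. For $n\geq3$, a local unitary
relating two points of the curve fixes every two-particle restriction, and so
is generically trivial. This proves (I), and shows that it remains true even if
all the $(n-1)$-particle reduced density matrices are supplied as well.

For the upper bounds it is convenient to work over an algebraically closed
field $\Omega$ containing $\C$, and to extend all spaces and groups to it. A
point is {\em generic} if its coordinates are algebraically independent over
$\C$; it then lies in every non-empty Zariski open set defined over $\C$. Fix
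$k\geq4$. A {\em pair} will mean two points $\rho,\sigma$, each of them generic,
on which all invariants of degree at most $k$ agree.
\claim{A}{If the two members of every pair lie on one orbit of $G$, then there
are $N+1$ invariants of degree at most $k$ which generate the field of rational
invariants and separate generic orbits.}

To see this, let $\Omega$ be the algebraic closure of the field of rational
functions of the components, and let $\rho$ be the point whose coordinates are
the variables. Let $\mathcal F$ be the field generated by the invariants of
degree at most $k$. If a rational invariant $f$ were not in $\mathcal F$, some
automorphism $\phi$ of $\Omega$ over $\mathcal F$ would move it. Then $\rho$ and
$\phi(\rho)$ would be a pair on which $f$ takes different values, contrary to
hypothesis. So $\mathcal F$ is the whole field of rational invariants, which has
transcendence degree $N$.

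Choose $N$ algebraically independent real invariants of degree at most $k$. By
the primitive element theorem, one more real linear combination of invariants of
degree at most $k$ completes them to a generating set $\Phi$ of $\mathcal F$.
The finitely many generators $f_i$ of the ring of invariants then satisfy
identities $P_0(\Phi)f_i=P_i(\Phi)$, where the $P_i$ are polynomials and
$\Delta=P_0(\Phi)\neq0$. Two density matrices with the same $\Phi$ and with
$\Delta\neq0$ have the same $f_i$, and so are locally equivalent. This gives (A).

A {\em covariant} for $S$ will mean a $G$-equivariant polynomial map $C$ from
the proper components $\rho_{<S}$ to $V_S$. We call $S$ {\em spanned} if the
values of the covariants of degree at most $k-1$ span $V_S$ at some point. In
that case there are such covariants $C_i$ whose values form a basis at every
generic point. For a pair, define a linear map $O_S$ on $V_S$ by
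\begin{equation}\label{O}
(C_i(\sigma),O_Sw)=(C_i(\rho),w)\qquad\hbox{for all $i$ and all $w\in V_S$}.
\end{equation}
Its entries are rational functions of $\rho_{<S}$ and $\sigma_{<S}$. Since
$(C_i(\rho),\rho_S)$ is an invariant of degree at most $k$, we have
\begin{equation}\label{linear}
\sigma_S=O_S\,\rho_S .
\end{equation}
This reduces the problem to small sets of particles.
\claim{B}{Let $n\geq s\geq3$, and let every set of more than $s$ particles be
spanned. If the restrictions of a pair to each set of $s$ particles lie on one
orbit, then the pair lies on one orbit.}

Indeed, let $g^J$ carry $\rho$ to $\sigma$ on the $s$-element set $J$.
Two-particle restrictions have trivial stabiliser, so $g^J$ and $g^{J'}$ agree
on $J\cap J'$ whenever this has at least two elements. Any two $s$-element sets
containing a particle $r$ are joined by a chain of such sets, each differing
from the last in one element. Hence the $g^J$ are restrictions of a single
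$g\in G$. If $|S|>s$ and $\sigma_{<S}=g\rho_{<S}$, then (\ref{O}) gives $O_S=g$,
and so $\sigma_S=g\rho_S$. Induction on $|S|$ proves (B).

To deal with the small sets, observe that every invariant $f$ of degree at most
four of the particles in a spanned set $S$ satisfies
\begin{equation}\label{good}
f(\sigma_{<S},O_Sw)=f(\rho_{<S},w)
\end{equation}
at the one point $w=\rho_S$. Call $S$ {\em good} for the pair if (\ref{good})
holds for all such $f$ and for {\em all} $w\in V_S$. Let $d$ be an upper bound
for the dimensions $d_r$.
\claim{C}{If $S$ is good, and consists either of three qubits or of more than
$d^4$ particles, then the restrictions of the pair to $S$ lie on one orbit.}

Write $O=O_S$. Taking $f=(w,w)$ shows that $O$ is orthogonal. Next let $X$ be a
symmetric operator on $V_S$ which depends equivariantly on the proper
components, with degree at most two. Taking $f=(w,Xw)$ gives
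\begin{equation}\label{conj}
O\,X(\rho)\,O^{-1}=X(\sigma).
\end{equation}
We apply this first to $X_{rq}=\rho_{rq}\rho_{rq}^T$, acting on the factor
$A_r$, where $\rho_{rq}$ is regarded as a map from $A_q$ to $A_r$. For fixed $r$,
the $X_{rq}$ with $q\in S\setminus\{r\}$ generate $\End(A_r)$ at a generic
point. This is an open condition, so one example suffices. For three qubits,
take a diagonal matrix with distinct entries and the matrix with all entries
one. For $|S|>d^4$, take operators of rank one which span the symmetric
operators on $A_r$. By (\ref{conj}), conjugation by $O$ therefore preserves each
algebra $\End(A_r)$. Automorphisms of a matrix algebra are inner, and these
algebras together generate $\End(V_S)$, so $O$ is a product
$\bigotimes_{r\in S}O_r$. We also note that the images of the $\rho_{rq}$ span
$A_r$, because their sum is non-zero and is preserved by every $X_{rq}$.

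Now apply (\ref{conj}) to $X=(\ad\otimes\ad)(\rho_{rq})$, which is symmetric
because each operator $\ad x$ is antisymmetric. Comparing the factors on $A_r$,
we find that $O_r(\ad x)O_r^{-1}$ lies in $\ad A_r$ for every $x$ in the image of
$\rho_{rq}$, and hence for every $x\in A_r$. Thus
$O_r(\ad x)O_r^{-1}=\ad(\tau_rx)$ for an automorphism $\tau_r$ of the Lie
algebra $A_r$. Since $\ad(\tau_rx)=\tau_r(\ad x)\tau_r^{-1}$, Schur's lemma makes
$O_r$ a multiple of $\tau_r$. Writing $\tau_T=\bigotimes_{r\in T}\tau_r$, we have
$O=c_S\tau_S$ for a scalar $c_S\neq0$.

Taking $f=(C,w)$ in (\ref{good}) gives $C(\sigma)=OC(\rho)$ for each covariant
$C$ of degree at most three. The covariants $\rho_T\otimes\rho_{S\setminus T}$
show that $\sigma_T=c_T\tau_T\rho_T$, with scalars satisfying
$c_Tc_{S\setminus T}=c_S$. The covariants
$\rho_T\otimes\rho_{T'}\otimes\rho_{S\setminus(T\cup T')}$ then show that
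$c_{T\cup T'}=c_Tc_{T'}$ for disjoint $T,T'$. The $\tau_r$ preserve the bilinear
form, and $(\sigma_r,\sigma_r)=(\rho_r,\rho_r)\neq0$, so $c_r=\pm1$. Together
with (\ref{linear}) this gives
\begin{equation}
\sigma_T=\Big(\bigotimes_{r\in T}\theta_r\Big)\rho_T
\quad\hbox{for all }T\subseteq S,\qquad \theta_r=\pm\tau_r .
\end{equation}

Each automorphism of $A_r$ is inner, or is inner after composition with
$x\mapsto-x^T$, and for $d_r=2$ all are inner. After moving $\sigma$ along its
orbit we may therefore suppose that $\theta_r$ is $x\mapsto\pm x$ or, if
$d_r\geq3$, $x\mapsto\pm x^T$. Choose two further particles $q,p\in S$ and
consider the cubic invariant $\tr(\rho_{rq}\rho_{rp}\rho_{rqp})$. It contracts
with the bilinear form at $q$ and $p$, and with $\tr xyz$ at $r$. It agrees on
$\sigma$ and on the generic point $\rho$, so $\theta_r$ preserves $\tr xyz$. This
excludes $x\mapsto-x$. It also excludes $x\mapsto\pm x^T$, since for matrix units
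$\tr E_{12}E_{23}E_{31}=1$ whereas $\tr E_{21}E_{32}E_{13}=0$. Thus every
$\theta_r$ is the identity, which proves (C).

We are now ready for qubits, with $k=4$. Identify each $A_r$ with $\C^3$, on
which the group acts as $SO(3)$, and let $x,y,z$ be an oriented orthonormal
basis. We shall first show that a set $S$ of three qubits is spanned. Label the
qubits cyclically and put $\alpha_r=\rho_r$ and
$R_r=\rho_{r,r+1}\in A_r\otimes A_{r+1}$. The three vectors
\begin{equation}\label{frame}
\alpha_r,\qquad R_r\alpha_{r+1},\qquad R_{r-1}^T\alpha_{r-1}
\end{equation}
are generically a basis of $A_r$. Let $\mathcal W$ be the span of the covariants
of degree at most three over the field of rational functions. Tensoring
(\ref{frame}) with $R_{r+1}$ shows that $\mathcal W$ contains $v\otimes R_{r+1}$
for every constant $v\in A_r$.

Let $\times_r$ denote the vector product taken on the factor $A_r$, and put
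$U=R_1\times_1R_3$. The table lists eight elements of $\mathcal W$ and their
values at the point $\alpha_r=x+y$, $R_r=x\otimes y$. A word such as $zyx$ stands
for $z\otimes y\otimes x$.
\begin{equation}
\begin{array}{l|l}
x\otimes R_2,\quad y\otimes R_2,\quad z\otimes R_2 & xxy,\quad yxy,\quad zxy\\
U & zyx\\
\alpha_2\times_2U,\quad \alpha_3\times_3U & zzx,\quad -zyz\\
\alpha_1\otimes(\alpha_2\times_2R_2) & -xzy-yzy\\
\alpha_1\otimes(\alpha_3\times_3R_2) & xxz+yxz
\end{array}
\end{equation}
The first six values represent six of the eight cyclic classes of non-constant
words. The words $xzy$ and $yxz$ are cyclic shifts of $zyx$, so the last two
rows supply the other two classes. With their cyclic shifts, these elements
therefore span all 24 non-constant words. Combining $R_1,R_2,R_3$ with a vector
product at each qubit gives $\pm zzz$, and
$\alpha_1\otimes\alpha_2\otimes\alpha_3$ gives $xxx+yyy$ modulo non-constant
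words.

For a twenty-seventh element, contract $R_1$ with $R_3$ on $A_1$ to obtain
$U'\in A_2\otimes A_3$, and form $R_1\times_2U'$. If $R_1$ is changed to
$x\otimes y+\epsilon\,y\otimes z$, then $U'=\epsilon\,z\otimes x$ and
$R_1\times_2U'=\epsilon\,xxx$. The determinant of our 27 elements is then
$c\,\epsilon+O(\epsilon^2)$ with $c\neq0$. Thus three qubits are spanned.

The same follows for every larger set of qubits. Suppose that $S$ is spanned,
and add a qubit $q$. We may take the spanning covariants to be multilinear
equivariant maps evaluated on at most three proper components. The sets
labelling these components must cover $S$, since $V_S$ has no vector invariant
under the group of a single qubit. So each non-zero covariant $C$ involves two
different sets $T,T'$. At a point where these covariants span $V_S$, put
$\rho_{T\cup\{q\}}=\rho_T\otimes v_T$ for $\emptyset\neq T\subsetneq S$, with
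pairwise non-parallel real vectors $v_T$. In one argument of $C$ replace $\rho_T$
by $\rho_{T\cup\{q\}}$, or do the same for $T'$, or do both and take the vector
product at $q$. This gives covariants for $S\cup\{q\}$, of the same degree, with
values
\begin{equation}
C\otimes v_T,\qquad C\otimes v_{T'},\qquad C\otimes(v_T\times v_{T'}).
\end{equation}
These span $C\otimes A_q$, so $S\cup\{q\}$ is spanned.

It remains to show that a set $S$ of three qubits is good for every pair. Let
$L\subset\Omega$ be the algebraic closure of the field generated over $\C$ by the
coordinates of $\rho_{<S}$. The scalar products of the vectors (\ref{frame}) are
invariants of degree at most four. Hence some $g_r\in SO(3,\Omega)$ carries these
vectors for $\sigma$ to those for $\rho$, up to a common sign. For $g\sigma$,
then, the vectors $\alpha=\alpha_r$, $\alpha'=\alpha_{r+1}$, $R\alpha'$ and
$R^T\alpha$ have entries in $L$, where $R=R_r$. The invariants
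\begin{equation}\label{four}
\tr RR^T,\qquad \det R,\qquad \alpha^T(\cof R)\alpha',\qquad
\tr\big[(\cof R)(\cof R)^T\big],
\end{equation}
in which $\cof R$ is the matrix of cofactors, have degree at most four and so
also lie in $L$.

For fixed $\alpha,\alpha'$, consider the map which sends $R$ to $R\alpha'$,
$R^T\alpha$ and the four quantities (\ref{four}). Injectivity of its differential
is an open $G$-invariant condition. To see that it can hold, take
$\alpha=\alpha'=x$. Fixing $R\alpha'$ and $R^T\alpha$ fixes the first column and
row of $R$, and we choose
\begin{equation}
R=\begin{pmatrix}0&1&0\\ 1&t_1&t_2\\ 0&t_3&t_4\end{pmatrix}.
\end{equation}
The quantities (\ref{four}) become $2+\sum t_i^2$, $-t_4$, $t_1t_4-t_2t_3$ and
$(t_1t_4-t_2t_3)^2+t_2^2+t_3^2+2t_4^2+1$. At $t=(1,1,0,0)$ their differentials
are $2dt_1+2dt_2$, $-dt_4$, $dt_4-dt_3$ and $2dt_2$, which are independent.

The condition therefore holds at the generic point $\sigma$, and at $g\sigma$.
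So each $R_r$ of $g\sigma$ is an isolated solution of polynomial equations over
$L$, and has entries in $L$. By (\ref{O}) the entries of $gO_S$ lie in $L$ too.
The difference between the two sides of (\ref{good}) is
$f(g\sigma_{<S},gO_Sw)-f(\rho_{<S},w)$, a polynomial in $w$ with coefficients in
$L$. It vanishes at $\rho_S$, whose coordinates are algebraically independent
over $L$, and so it vanishes identically. Thus $S$ is good. Applying (C), then
(B) with $s=3$, and then (A), we obtain (II).

We turn to higher dimensions, where the explicit table is replaced by an
estimate of entropies. Let $2\leq d_r\leq d$, $k=\kappa(d)$ and $j=k-1$. Since
$\kappa$ is non-decreasing, (\ref{threshold}) gives $m_k>e_r$ at every particle.
All constants below depend only on $d$. We shall show:
\claim{D}{Every sufficiently large set of particles is spanned.}
We first span all but an exponentially small fraction of $V_S$. This step is
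modelled on the min-cut formula for entanglement of assistance \cite{HOW}, and
uses the expansion into terms of mean zero of Colomer and Winter \cite{CW}. We
then remove the remaining defect using the symmetry.

Give $A_r\otimes E_r^{\otimes j}$ the Hilbert--Schmidt inner product, and let
$\omega^{(r)}$ be the maximally mixed state on its subspace $M$ of invariant
vectors. Let $h_i$ be the von Neumann entropy of the reduced state on $A_r$ and
$i$ of the copies of $E_r$. By symmetry it does not matter which copies are
kept. Schur's lemma gives $h_0=\log e_r$, and $h_j=\log m_k$. Strong
subadditivity \cite{LR} gives $h_{i-1}+h_{i+1}\leq2h_i$. There is therefore a
constant $\delta>0$ with
\begin{equation}\label{gap}
h_i\ \geq\ \log e_r+\frac ij\log\frac{m_k}{e_r}\ \geq\ \log e_r+2\delta
\qquad(1\leq i\leq j).
\end{equation}

Let $S$ have $\nu$ particles and put $D=\dim V_S$. The state
$\omega=\bigotimes_{r\in S}\omega^{(r)}$ acts on
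$V_S\otimes\mathcal E_1\otimes\cdots\otimes\mathcal E_j$, where each
$\mathcal E_i$ is a copy of $\bigotimes_{r\in S}E_r$. For
$I\subseteq\{1,\dots,j\}$, let $\omega_I$ be its reduced state on $V_S$ and the
$\mathcal E_i$ with $i\in I$. For $I\neq\emptyset$, let $\Pi_I$ be the spectral
projector of $\omega_I$ for eigenvalues at most $\exp(-\delta\nu)/D$. If an
eigenvalue $\lambda$ is drawn with the probabilities given by $\omega_I$, then
$-\log\lambda$ is a sum of $\nu$ independent, uniformly bounded variables. By
(\ref{gap}) its mean is at least $\log D+2\delta\nu$. Hoeffding's inequality
gives a constant $c$, which we take in $(0,\delta/2]$, such that
\begin{equation}\label{typical}
\Pi_I\omega_I\Pi_I\leq\epsilon^2/D,\qquad
\tr\omega_I(1-\Pi_I)\leq\epsilon,\qquad \epsilon=\exp(-c\nu).
\end{equation}

We now modify $\omega$ so that different $\mathcal E_i$ refer to different
components. Fix an integer $\ell>(4\log d)/c$ and a subset $H\subset S$ with
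$\ell(j-1)+2$ elements. Partition $H$ into non-empty sets $H_1,\dots,H_j$. At
each $r\in H_i$ replace $\omega^{(r)}$ by the pure state $\psi_i$, and call the
resulting product state $\omega'$. Since
$|\psi_i\rangle\langle\psi_i|\leq m_k\,\omega^{(r)}$ and $m_k\leq k!$, we have
$\omega'\leq\mu\,\omega$ for the constant $\mu=(k!)^{|H|}$. The range of
$\omega'$ consists of invariant vectors, so $\omega'_\emptyset=1/D$. This range
lies in $V_S\otimes Y_1\otimes\cdots\otimes Y_j$, where
\begin{equation}
Y_i=\bigoplus_{T\subseteq S,\ T\cap H=H_i}V_T .
\end{equation}

Let $\xi_i\in\mathcal E_i$ be independent standard complex Gaussian vectors, and
consider the positive operator
\begin{equation}
B=\langle\xi_1\cdots\xi_j|\,\omega'\,|\xi_1\cdots\xi_j\rangle
\end{equation}
on $V_S$. Put $\Theta_i(\cdot)=\langle\xi_i|\cdot|\xi_i\rangle-\tr_i(\cdot)$ and
$\Theta_I=\prod_{i\in I}\Theta_i$. Expanding the product of the maps
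$\tr_i+\Theta_i$ gives
\begin{equation}\label{expand}
B-1/D=\sum_{I\neq\emptyset}\Theta_I\,\omega'_I .
\end{equation}
For a hermitian operator $\Lambda$ on the space of $\omega_I$ we have
\begin{equation}\label{norms}
\mathbb E\|\Theta_I\Lambda\|_1\leq\sqrt D\,\|\Lambda\|_2,\qquad
\mathbb E\|\Theta_I\Lambda\|_1\leq2^{|I|}\|\Lambda\|_1 .
\end{equation}
The first bound holds because the random variables
$\bar\xi_{i,a}\xi_{i,b}-\delta_{ab}$ are orthonormal, so that
$\mathbb E\|\Theta_I\Lambda\|_2^2=\|\Lambda\|_2^2$. The second holds because
$\Theta_I$ is a signed sum of $2^{|I|}$ positive maps, each of which preserves
the trace on average.

Split $\omega'_I=\Lambda+\Lambda'$ with $\Lambda=\Pi_I\omega'_I\Pi_I$. From
(\ref{typical}) and $\omega'_I\leq\mu\,\omega_I$ we get
$\|\Lambda\|_2^2\leq\mu\epsilon^2/D$. Also
$\Lambda'=(1-\Pi_I)\omega'_I+\Pi_I\omega'_I(1-\Pi_I)$, so the Cauchy--Schwarz
inequality gives $\|\Lambda'\|_1\leq2\sqrt{\mu\epsilon}$. Use the first bound in
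(\ref{norms}) for $\Lambda$ and the second for $\Lambda'$. Then (\ref{expand})
gives
\begin{equation}
\mathbb E\|B-1/D\|_1\ \leq\ \eta:=3^{j+1}\sqrt{\mu\epsilon}.
\end{equation}
Since $\|B-1/D\|_1\geq(\dim\ker B)/D$, for some choice of the $\xi_i$ the range
of $B$ has codimension at most $\eta D$.

This range is spanned by the vectors $\langle\xi_1\cdots\xi_j|\varphi\rangle$
with $\varphi$ in the range of $\omega'$. Such a vector is the contraction of the
invariant tensor $\varphi$, by the bilinear form, with the projections $y_i$ of
$\xi_i^\dagger$ onto $Y_i$. The $Y_i$ are made up of disjoint families of proper
components. Taking the $y_i$ as the values of these components, we see that the
range of $B$ is spanned by values of covariants of degree $j$, which depend only
on the components in $Y_1,\dots,Y_j$.

Now carry out this construction for $\ell$ partitions of $H$ whose $\ell j$
parts are all different. The size of $H$ allows this: take the first $j-1$ parts
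to be singletons, using new elements each time. We obtain subspaces
$W_1,\dots,W_\ell$ of codimension at most $\eta D$, depending on disjoint
families of components. We may transform the $l$th family alone by any
$g_l\in K$, and this replaces $W_l$ by $g_lW_l$. For subspaces $Z,Z'$ of the
irreducible representation $V_S$, with orthogonal projectors $P,P'$, we have
\begin{equation}
\int_K\dim(Z\cap gZ')\,dg\ \leq\ \int_K\tr(PgP'g^{-1})\,dg
=\frac{\dim Z\,\dim Z'}{D}.
\end{equation}
Applying this repeatedly to the orthogonal complements of the $W_l$, we find
$g_l$ for which $\sum_lg_lW_l$ has codimension at most
\begin{equation}
\eta^\ell D\ \leq\ (3^{j+1}\sqrt\mu)^\ell\,\exp(-c\ell\nu/2)\,d^{2\nu}.
\end{equation}
By the choice of $\ell$ this is less than one for all large $\nu$. The
codimension is then zero, which proves (D).

To complete the proof of (III) we must find good sets. We do so by counting:
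there are many more components of a given large size than there are parameters
in the small ones. By (D), choose $s\geq d^4$ such that every set of more than
$s$ particles is spanned, and put $t=2s+1$. Given a pair, let $L_0$ be the field
generated over $\C$ by the coordinates of the $\rho_T$ with $|T|<t$. Let $L$ be
obtained from $L_0$ by adjoining the coordinates of the $\sigma_T$ with
$|T|\leq s$. The transcendence degree of $L$ over $L_0$ is at most the number of
coordinates adjoined, which is at most $(nd^2)^s$. By (\ref{linear}) and
induction on $|T|$, the field $L$ contains the coordinates of every $\sigma_T$
with $|T|<t$. It therefore contains the entries of every $O_S$ with $|S|=t$.

If $|S|=t$ and the coordinates of $\rho_S$ are algebraically independent over
$L$, then $S$ is good, because (\ref{good}) is a polynomial equation over $L$
which holds at $\rho_S$. Let $\beta$ be the number of $t$-element sets for which
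this independence fails, and let $\Sigma$ be the total number of coordinates of
the $\rho_S$ with $|S|=t$. Adjoining all these coordinates to $L$ gives a field
whose transcendence degree over $L_0$ is at most $(nd^2)^s+\Sigma-\beta$. That
degree is also at least $\Sigma$, since $\rho$ is generic. Hence
$\beta\leq(nd^2)^s$.

On the other hand each $s$-element set $J$ lies in $\binom{n-s}{s+1}$ sets of
size $t$. Choose $n_0(d)$ so that
\begin{equation}
\binom{n-s}{s+1}>(nd^2)^s\qquad\hbox{for all }n\geq n_0(d).
\end{equation}
Then each $J$ lies in a good set of size $t$, and by (C) the restrictions of the
pair to $J$ lie on one orbit. Now (B) and (A) give (III).

Finally we show how different the situation is for non-generic states.
\claim{IV}{For $n$ qubits, a set of polynomial invariants which separates all
orbits of density matrices must contain one of degree at least
$n^{(1/2+o(1))n}$.}
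We pass to the action of a torus, a device used for degree bounds by Derksen and
Makam \cite{DM}. Alon and V\~u \cite{AV} proved that the largest absolute value
$\chi$ of an entry of the inverse of an invertible $n\times n$ matrix of zeros
and ones is $n^{(1/2+o(1))n}$. Let $w_1,\dots,w_n$ be the rows of an extremal
matrix, with $n$ large. Some standard basis vector $w_0$ then satisfies
$w_0=\sum_{i\geq1}\beta_iw_i$ with $\max|\beta_i|=\chi>1$. For $0\leq i\leq n$ let
$\Gamma_i$ be the tensor product having $|0\rangle\langle1|$ where $w_i$ has a
one, and the Pauli matrix $Z$ elsewhere. For small fixed $\epsilon>0$ and
$|c_i|=1$,
\begin{equation}
\rho(c)=2^{-n}1+\epsilon\sum_{r=1}^nZ_r
+\epsilon\sum_{i=0}^n(c_i\Gamma_i+\bar c_i\Gamma_i^\dagger)
\end{equation}
is a density matrix, and different $c$ give different matrices.

Diagonal local unitaries act on this family by
$c_i\mapsto\exp(\sqrt{-1}\,w_i\cdot\phi)\,c_i$. The restriction of an invariant
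is thus a combination of monomials $\prod_ic_i^{u_i}\bar c_i^{\,v_i}$ with
$\sum_i(u_i-v_i)w_i=0$. If $u\neq v$, then $u_0\neq v_0$, and
$|u_i-v_i|=|\beta_i|\,|u_0-v_0|\geq\chi$ for some $i$. So every invariant of
degree less than $\chi$ is constant on the family. But a local unitary relating
two members fixes each $Z_r$ and is diagonal, so the family, of dimension $n+1$,
meets each orbit in dimension at most $n$. It therefore contains inequivalent
states, and (IV) follows. This matches the form of the upper bound $n^{O(n)}$ of
\cite{Derksen,TM}. It also shows that the bound $16^n$ stated in the preprint
\cite{Turner} cannot hold for large $n$.

To summarise, the least degree of polynomial invariants which separate generic
orbits is four for any number $n\geq3$ of qubits, and is $\kappa(d)$ for any
sufficiently large number of particles of dimension $d$. In both cases $N+1$
invariants of at most that degree are enough. For all orbits of $n$ qubits the
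degree needed is instead $n^{\Theta(n)}$. We have not tried to make $n_0(d)$
small, and for $d\geq3$ and few particles we have only the lower bound (I). The
proofs also do not give a closed form for $\Delta$, or an efficient procedure
for reconstructing a state from its invariants.

\end{document}
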